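\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\bv}{\mathbf v}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lot}{\mathit{lot}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
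\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Long-time dynamics of coupled wave and thermoelastic plate equations
with a quintic source and nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a three-dimensional wave equation with nonlinear damping of growth
$p$ and a source of growth $r$, coupled with a thermoelastic Berger plate.
We prove well-posedness and the existence of a compact global attractor in the
whole range $1\le p\le5$, $1\le r\le5$. For non-degenerate damping the
attractor is smooth and finite dimensional, uniformly in the rotational inertia
$\gamma$ and the coupling parameter $\kappa$. It is upper semi-continuous in
these parameters, also when $p=5$. The coupled system had been treated for
$r\le3$; the range $1<p<5/3$, $3p<r\le5$ is new even for the wave equation alone
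on a bounded domain. The main tool is a Strichartz inequality in which the
damping is paired with the gradient of the solution instead of being treated
as a force.
\end{abstract}

\section{Introduction}
Structural acoustic models describe sound in a chamber that has a flexible wall.
A wave equation in the chamber is coupled, through boundary traces, with a plate
equation on the wall; see \cite{Las}. If the wall conducts heat, thermal
dissipation can replace mechanical damping of the plate \cite{AL}. Following
the isothermal study \cite{BCL}, Bucci and Chueshov \cite{BC} showed that the
resulting nonlinear system has a smooth, finite dimensional global attractor.
They allow damping of growth $p\le5$ and a source of growth $r\le3$. They prove
upper semi-continuity of the attractor for $p<5$ and ask whether it holds for
$p=5$.

The energy is finite up to $r=5$, so $1\le p,r\le5$ is the natural range.
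Let us recall what is known for $r>3$ in the case of the wave equation alone.
For linear damping, Kalantarov, Savostianov and Zelik \cite{KSZ} reach $r=5$,
using Strichartz estimates and non-concentration on domains
\cite{BSS,BLP,BP}. A nonlinear damping term lies only in $L^{(p+1)/p}$, and it
cannot be inserted as a force in these estimates at the energy level.
The dissipation itself gives uniqueness for $r\le6p/(p+1)$ \cite{BL}. With a
multiplier of Todorova and Yordanov \cite{TY}, Liu, Meng, Han and Zhang
\cite{LMHZ} obtain well-posedness and a smooth attractor for
$r\le\min\{5,3p\}$. Lasiecka and Narciso \cite{LN} prove finite dimensionality
for $p=r=5$. The triangle
\begin{equation}\label{triangle}
1<p<5/3,\qquad 3p<r\le5
\end{equation}
is left open in \cite{LMHZ}. On the torus, the part $r\le7-2p$ is treated in
\cite{LMZ}. We know of no result in \eqref{triangle} on a bounded domain, and of
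none with $r=5$. Here we cover the whole square, for the coupled system.

The model is the following. Let $\Om\subset\R^3$ be a bounded domain with smooth
boundary $\Gamma$. Let $\Gamma_0\subset\Gamma$ be a flat domain with smooth
boundary, and $\Gamma_1=\Gamma\setminus\overline{\Gamma_0}$. We consider
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
z_{tt}+g(z_t)-\Delta z+f(z)=0&\text{in }\Om,\\[1mm]
\pa_\nu z=0\ \text{ on }\Gamma_1,\qquad\pa_\nu z=\alpha\kappa v_t&\text{on }\Gamma_0,\\[1mm]
v_{tt}-\gamma\Delta v_{tt}+\Delta^2v+\big[Q-\int_{\Gamma_0}|\nabla v|^2\big]\Delta v
+\beta\kappa z_t+\Delta\theta=p_0&\text{in }\Gamma_0,\\[1mm]
\theta_t-\Delta\theta-\Delta v_t=0&\text{in }\Gamma_0,\\[1mm]
v=\Delta v=\theta=0&\text{on }\pa\Gamma_0.
\end{array}\right.
\end{equation}
Here $\alpha,\beta>0$, $Q\in\R$, $p_0\in L^2(\Gamma_0)$ and
$\gamma,\kappa\in[0,1]$.

Theorem~\ref{t:wp} gives well-posedness and Theorem~\ref{t:main} the global
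attractor. Theorem~\ref{t:main2} concerns its dimension and smoothness.
Theorem~\ref{t:usc} gives upper semi-continuity, with no exception at $p=5$.

The difficulty is a space-time bound for $p<5/3$, and it is overcome in two steps.
First, Proposition~\ref{p:main} bounds the $L^4_tL^{12}_x$ norm of a wave, where
a source in $L^{s'}$ enters only through its product with the $L^s$ norm of the
gradient of the wave. For $s=p+1$ this product can be controlled by the dissipation.
The proof combines a bilinear Whitney decomposition \cite{TVV}, the use of time
intervals of length comparable to the angle for Lipschitz metrics
\cite{SS,BSS,KST}, and an interaction Morawetz functional in the spirit of
\cite{CKSTT,PV,IT}. Second, Lemma~\ref{l:nc} counts the concentrations of a
quintic wave. It uses Morawetz's conformal multiplier and pigeonhole arguments
reminiscent of \cite{Bou,Tao}. The resulting bound depends only on the energy,
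whereas the quintic bound in \cite{KSZ} depends on the individual initial datum.
For $p\ge5/3$ we adapt the multiplier of \cite{TY,LMHZ}. For the dynamics we
use Ball's energy method \cite{Ball}, applied to nonlinear damping in
\cite{LMHZ,LN}, and the stabilizability approach of \cite{CL,BC}.

Section~\ref{s:pre} contains the setting and Section~\ref{s:res} the main
results. Section~\ref{s:main} proves the Strichartz inequality and
Section~\ref{s:st} the nonlinear space-time bounds. Sections~\ref{s:as}
and~\ref{s:stab} establish asymptotic smoothness and the stabilizability
estimate. Section~\ref{s:last} completes the proofs. Solutions are constructed
in the Appendix.

\section{Preliminaries}\label{s:pre}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product,
$\|\cdot\|_q$ for the $L^q$ norm, and $L^aL^b$ for $L^a_tL^b_x$.
Functions on $\Gamma_0$ are extended by zero to $\Gamma$.
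\emph{No constant depends on $\gamma$ or $\kappa$.}
We take $\alpha=\beta=1$. Indeed, multiplying $v,\theta$ by $\sqrt{\alpha/\beta}$
makes the two coupling constants equal; otherwise it changes only $p_0$, the
range of $\kappa$ and the positive coefficient of $\int|\nabla v|^2$, which
does not affect the proofs.

\subsection{Basic assumption}
Let $F(\si)=\int_0^\si f$.

\begin{assumption}\label{h:0}
\begin{itemize}
\item $g\in C(\R)$ is non-decreasing, $\si g(\si)>0$ for $\si\ne0$, and for some
$p\in[1,5]$ and $c>0$,
\[c|\si|^p-C\le|g(\si)|\le C(1+|\si|^p).\]
\item $f\in C^2(\R)$, $|f''(\si)|\le C(1+|\si|^3)$, and
\[\liminf_{|\si|\to\infty}f(\si)/\si>0,\qquad
\liminf_{|\si|\to\infty}f'(\si)/\si^4\ge0.\]
\item If $p<5/3$, then one of the following holds:
\begin{itemize}
\item[\rm(F1)] $f'(\si)=o(\si^4)$ as $|\si|\to\infty$;
\item[\rm(F2)] $F(\si)\ge c\si^6-C$ and $\si f(\si)-4F(\si)\ge-C$.
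\end{itemize}
\end{itemize}
\end{assumption}

Condition (F1) covers sub-quintic growth. Condition (F2) is the one used in
\cite{KSZ}; it holds for every quintic polynomial with positive leading
coefficient. We fix $\si_0$ such that $f(\si)/\si\ge c>0$ for $|\si|\ge\si_0$,
and we set
\[s=p+1,\qquad s'=(p+1)/p,\qquad k=\min\{3,5/p\}.\]
For every $\eps>0$,
\begin{equation}\label{g-eps}
|\si|^s+|g(\si)|^{s'}\le\eps+C_\eps\,\si g(\si).
\end{equation}

\subsection{Abstract formulation}
Let $\cA=-\Delta$ on $\Gamma_0$ with domain $H^2\cap H^1_0$. Put
$M_\gamma=I+\gamma\cA$ and $B(v)=(\|\nabla v\|^2-Q)\cA v-p_0$.
The state $y=(z,z_t,v,v_t,\theta)$ belongs to
\[Y_\gamma=H^1(\Om)\times L^2(\Om)\times D(\cA)\times D(M_\gamma^{1/2})\times L^2(\Gamma_0),\]
with
$\|y\|_Y^2=\|z\|_{H^1}^2+\|z_t\|^2+\|\cA v\|^2+\|M_\gamma^{1/2}v_t\|^2+\|\theta\|^2$.
System \eqref{pde} reads
\begin{subequations}\label{sys}
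\begin{gather}
\tfrac d{dt}(z_t,\phi)+(\nabla z,\nabla\phi)+(g(z_t)+f(z),\phi)
=\kappa(v_t,\phi)_{\Gamma_0},\quad\phi\in H^1(\Om),\label{wave}\\
(M_\gamma v_t+\kappa z|_{\Gamma_0})_t+\cA^2v-\cA\theta+B(v)=0,\label{plate}\\
\theta_t+\cA\theta+\cA v_t=0.\label{heat}
\end{gather}
\end{subequations}
The last two equations are understood in distributions with values in $D(\cA)'$.
The energy and the dissipation are
\begin{gather*}
\cE=\tfrac12\big(\|y\|_Y^2-\|z\|^2\big)+\int_\Om F(z)
+\tfrac14\|\nabla v\|^4-\tfrac Q2\|\nabla v\|^2-(p_0,v),\\
\cD=(g(z_t),z_t)+\|\nabla\theta\|^2.
\end{gather*}
The energy is Lipschitz on bounded sets and satisfies $\cE\ge c\|y\|_Y^2-C$.

\subsection{Well-posedness}
\begin{definition}\label{d:sol}
A \emph{solution} on $[0,T]$ is a weakly continuous $y:[0,T]\to Y_\gamma$
that satisfies \eqref{sys} and
\[z_t\in L^sL^s,\qquad z\in L^{k+1}L^{3k+3},\qquad\theta\in L^2H^1_0.\]
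A function $y\in W^{1,\infty}(0,T;Y_\gamma)$ satisfying \eqref{sys} is called a
\emph{strong solution}.
\end{definition}

\begin{theorem}\label{t:wp}
Let Assumption~\ref{h:0} hold. Each $y_0\in Y_\gamma$ gives rise to a unique
global solution $y(t)=S_ty_0$. It is continuous in $Y_\gamma$, it is a limit of
strong solutions, and
\begin{equation}\label{en}
\cE(t_2)+\int_{t_1}^{t_2}\cD\,dt=\cE(t_1).
\end{equation}
For initial data of norm at most $R$ and all $t\ge0$,
\begin{gather}
\|y(t)\|_Y+\int_0^\infty\cD+\int_t^{t+1}\|z\|_{3k+3}^{k+1}\le C_R,\label{bnd}\\
\|S_ty^1-S_ty^2\|_Y\le C_Re^{C_Rt}\|y^1-y^2\|_Y.\label{lip}
\end{gather}
\end{theorem}

The proof is in the Appendix. It uses only the rest of this section and
Sections~\ref{s:main} and~\ref{s:st}.

\subsection{Energy relations and stationary solutions}\label{ss:en}
H\"older's inequality gives
\[\|z\|_{10}^5\le\|z\|_6\|z\|_{12}^4,\qquad
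\|z\|_{k+5}^{k+5}\le\|z\|_6^4\|z\|_{3k+3}^{k+1}.\]
Thus a solution has $f(z)\in L^1L^2$ if $p<5/3$. If $p\ge5/3$, then $k+5=5s'$
and $f(z)\in L^{s'}L^{s'}$.

Multiplication of \eqref{sys} by $(z_t,v_t,\theta)$ is legitimate whenever
$g(z_t)+f(z)$ is replaced by an element of $L^1L^2+L^{s'}L^{s'}$, $B(v)$ is
replaced by an element of $L^\infty L^2$, and $y$ has the regularity of
Definition~\ref{d:sol}. To see this, mollify in time, as in \cite{LS}.
The energy identity holds for the mollified functions and for their differences.
Averaging the latter identity over the initial time shows that the mollifications
are Cauchy in $C_tY_\gamma$, and we may pass to the limit. This proves continuity
of $y$ and \eqref{en}. It applies to differences of solutions as well.

For two solutions $y^1,y^2$, a bar denotes the difference; for instance
$\bar g=g(z^1_t)-g(z^2_t)$. Set
\begin{gather*}
E=\|\bar y\|_Y^2,\qquad\lot=\|\bar z\|^2+\|\bar v\|^2,\qquad
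V=\int_0^1f'(z^2+\si\bar z)\,d\si,\\
K=\sum_{i=1,2}\big\|z^i1_{\{|z^i|>2\si_0\}}\big\|_{12}^4\ \text{ if }p<\tfrac53,
\qquad K=\|V_t\|_{3/2}\ \text{ if }p\ge\tfrac53,\\
\Lambda=(\bar z_t,\bar z)+\big(M_\gamma\bar v_t+\kappa\bar z,\
\cA^{-1}\bar\theta+\tfrac12\bar v\big)_{\Gamma_0}.
\end{gather*}
The multiplier $\cA^{-1}\theta$ comes from \cite{AL}. Clearly $|\Lambda|\le CE$.

\begin{lemma}\label{l:diff}
Suppose that $\|y^i(t)\|_Y\le R$. Then $K\in L^1_{loc}$, and there is a functional
$\widetilde E$ with $c_RE\le\widetilde E\le C_RE$ such that
\begin{align}
\widetilde E'+(\bar g,\bar z_t)+\|\nabla\bar\theta\|^2
&\le C_RKE+C_R(E\cdot\lot)^{1/2},\label{da}\\
\Lambda'+cE&\le C_R\big(\|\bar z_t\|^2+\|\nabla\bar\theta\|^2+\lot\big)
+|(\bar g,\bar z)|.\label{db}
\end{align}
\end{lemma}

\begin{proof}
Let $p\ge5/3$ and $a=(k+1)/s'=1+4/s$. H\"older's inequality gives
$\||z|^3\zeta\|_{3/2}\le\|z\|_{3k+3}^a\|z\|_6^{3-a}\|\zeta\|_s$. Hence
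\begin{equation}\label{K}
K\le C_R\Big(1+\sum_i\|z^i\|_{3k+3}^{k+1}\Big)^{1/s'}\sum_i\|z^i_t\|_s.
\end{equation}
So $K\in L^1_{loc}$; for $p<5/3$ this is immediate. The energy identity is
\[\tfrac12E'+(\bar g,\bar z_t)+\|\nabla\bar\theta\|^2
=(\bar z,\bar z_t)-(V\bar z,\bar z_t)-(\bar B,\bar v_t).\]
Put $b_i=\|\nabla v^i\|^2-Q$. Then $\bar B=b_1\cA\bar v+(b_1-b_2)\cA v^2$, with
$|b_1-b_2|\le C_R\|\bar v\|$ and $|b_1'|\le C_R$. Therefore
\[(\bar B,\bar v_t)=\tfrac12\big(b_1\|\nabla\bar v\|^2\big)'
+O\big((E\cdot\lot)^{1/2}\big).\]
If $p<5/3$, use $\|V\bar z\|\le C\|\bar z\|+CK\|\bar z\|_6$ and take
$\widetilde E=\frac12E+\frac12b_1\|\nabla\bar v\|^2+C_R\,\lot$.
If $p\ge5/3$, add $\frac12(V\bar z,\bar z)$ to this functional and use
$2(V\bar z,\bar z_t)=(V\bar z,\bar z)'-(V_t\bar z,\bar z)$.
Since $f'(\si)\ge-\eps\si^4-C_\eps$, we have
\begin{equation}\label{V}
(V\bar z,\bar z)\ge-\eps\|\nabla\bar z\|^2-C_{\eps,R}\|\bar z\|^2.
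\end{equation}
Thus $\widetilde E$ is comparable to $E$, and \eqref{da} follows.

By \eqref{heat}, the function $\zeta=\cA^{-1}\bar\theta+\frac12\bar v$ satisfies
$\zeta_t=-\bar\theta-\frac12\bar v_t$. Consequently
\begin{align*}
\Lambda'={}&\|\bar z_t\|^2-\|\nabla\bar z\|^2-(V\bar z+\bar g,\bar z)
-\tfrac12\|\cA\bar v\|^2-\tfrac12\|M_\gamma^{1/2}\bar v_t\|^2+\|\bar\theta\|^2\\
&-\big(\tfrac12\cA\bar v+M_\gamma\bar v_t,\bar\theta\big)-(\bar B,\zeta)
+\kappa\big(\bar z,\tfrac12\bar v_t-\bar\theta\big)_{\Gamma_0}.
\end{align*}
Now \eqref{db} follows from \eqref{V} and the bounds
$\|\bar B\|\le C_R\|\cA\bar v\|$,
$\|M_\gamma^{1/2}\bar\theta\|\le C\|\nabla\bar\theta\|$ and
$\|\bar z\|_{L^2(\Gamma)}\le\eps\|\nabla\bar z\|+C_\eps\|\bar z\|$.
\end{proof}

Let $\cN$ be the set of stationary points $y_e=(z_e,0,v_e,0,0)$. It does not
depend on $\gamma,\kappa$, and it contains the minimizers of $\cE$. Testing with
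$(\pm z_e-\si_0)_+$ and with $v_e$ gives $|z_e|\le\si_0$ and $\|\cA v_e\|\le C$.
By elliptic regularity, $z_e$ is bounded in $H^2$ and $\cN$ is compact.

\begin{lemma}\label{l:ell}
Let $6/5\le q\le2$. If $z\in H^1(\Om)$ solves $-\Delta z+f(z)=h$, $\pa_\nu z=h_0$,
then $\|z\|_{W^{2,q}}$ is bounded in terms of $\|z\|$, $\|h\|_q$ and
$\|h_0\|_{H^1(\Gamma)}$.
\end{lemma}

\begin{proof}
Let $Z\ge0$ solve $-\Delta Z+Z=|h|+|z|$, $\pa_\nu Z=|h_0|$. Testing both equations
with $(\pm z-\si_0-Z)_+$ gives $|z|\le\si_0+Z$. Since $Z\in W^{2,q}\subset L^{5q}$,
we get $f(z)\in L^q$, and linear theory applies.
\end{proof}

\section{The statement of main results}\label{s:res}
A global attractor is a compact invariant set that attracts bounded sets
uniformly. We denote by $M^u(\cN)$ the union of the full trajectories that
approach $\cN$ as $t\to-\infty$.

\begin{theorem}\label{t:main}
Under Assumption~\ref{h:0}, the system $(Y_\gamma,S_t)$ has a compact global
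attractor $\mfA^{\gamma,\kappa}=M^u(\cN)$. Its norm is bounded independently of
$\gamma,\kappa\in[0,1]$. Every trajectory approaches $\cN$ as $t\to+\infty$.
\end{theorem}

For dimension and smoothness we add the condition on $g$ used in \cite{BC}.

\begin{assumption}\label{h:1}
Assumption~\ref{h:0} holds, and for some $m>0$ and all $\si_1\ne\si_2$,
\[m\le\frac{g(\si_1)-g(\si_2)}{\si_1-\si_2}
\le C\big(1+\si_1g(\si_1)+\si_2g(\si_2)\big)^{2/3}.\]
\end{assumption}

\begin{theorem}\label{t:main2}
Let Assumption~\ref{h:1} hold. There are constants $d_*$ and $R_*$, independent
of $\gamma,\kappa$, with the following properties.
\begin{itemize}
\item[\bf1.] The fractal dimension of $\mfA^{\gamma,\kappa}$ is at most $d_*$.
\item[\bf2.] With $p_*=\min\{2,6/p\}$, every trajectory in the attractor satisfies
\begin{multline*}
\|z\|_{W^{2,p_*}}+\|z_t\|_{H^1}+\|z_{tt}\|+\|\cA^{3/2}v\|+\|\cA v_t\|\\
+\|M_\gamma^{1/2}v_{tt}\|+\|\cA\theta\|+\|\theta_t\|\le R_*.
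\end{multline*}
If $\gamma=0$, also $\|\cA^2v\|\le R_*$.
\item[\bf3.] If $g\in C^1$ and $g'(\si)$ is comparable to $1+|\si|^{p-1}$, then
one can take $p_*=2$ for every $p\le5$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:usc}
Under Assumption~\ref{h:0}, for every $(\gamma_0,\kappa_0)\in[0,1]^2$,
\[\lim_{(\gamma,\kappa)\to(\gamma_0,\kappa_0)}\ \sup_{y\in\mfA^{\gamma,\kappa}}
\dist_{Y_{\gamma_0}}\big(y,\mfA^{\gamma_0,\kappa_0}\big)=0.\]
\end{theorem}

For $\kappa=0$ the system decouples, and we obtain the following.

\begin{corollary}\label{c:wave}
Under Assumption~\ref{h:0}, the Neumann problem for
$z_{tt}+g(z_t)-\Delta z+f(z)=0$ is well posed in $H^1\times L^2$ and has a compact
global attractor. Under Assumption~\ref{h:1} the attractor is finite dimensional
and bounded in $W^{2,p_*}\times H^1$.
\end{corollary}

The same proofs apply to the Dirichlet problem; see Remark~\ref{r:dir}.

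\begin{remark}
{\bf1.} The bound $p\le5$ is optimal. Let $p>5$ and take initial data
$(z^n_0,0,0,0,0)$, where $z_0^n=\rho_n^{-1/2}\chi((x-x_0)/\rho_n)$,
$0\ne\chi\in C_c^\infty(B(0,1))$, $x_0\in\Om$ and $\rho_n\to0$. These data are
bounded in $Y_\gamma$. For any weak solutions obeying the energy inequality,
\eqref{g-eps} gives $\|z^n(t)-z_0^n\|_{p+1}\le C(1+t)$. Hence
\[\|z^n(t)-z_0^n\|_{L^6(B(x_0,\rho_n))}\le C(1+t)\rho_n^{1/2-3/(p+1)}.\]
If $t_n\to\infty$ slowly, $z^n(t_n)$ concentrates in $L^6$. So no compact set
attracts these data.

{\bf2.} For cubic sources, \cite{BC} allows rougher domains, a less regular $f$ in
the existence theorem, and damping without the lower bound $c|\si|^p-C$. We do
not remove that lower bound for super-cubic sources. Remark~\ref{r:bc} answers
the question of \cite{BC} about $p=5$ under the hypotheses of that paper.
\end{remark}

\section{Main inequality}\label{s:main}
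Let $\cM$ be the double of $\Om$: two copies of $\Om$ glued along $\Gamma$ by means
of boundary normal coordinates. It is a closed manifold with a Lipschitz metric.
In each chart $\Delta=a^{ij}\pa_i\pa_j+b^i\pa_i$, with $a$ Lipschitz and $b$
bounded. Even extension sends $H^2$ functions with $\pa_\nu u=0$ into $H^2(\cM)$
and commutes with $\Delta$ on them.

In this section $I$ is an interval with $|I|\le1$, $u\in H^2(I\times\cM)$ is real,
and $2\le s\le8/3$. We write $\Box=\pa_t^2-\Delta$, $\pa u=(u_t,\nabla u)$ and
\[\|u\|_E=\sup_I\big(\|u\|_{H^1}+\|u_t\|\big),\qquad
\|u\|_{1,s}=\|u\|_{W^{1,s}(I\times\cM)}.\]
The letter $\theta$ will denote an angle; the plate plays no role here.

\begin{proposition}\label{p:main}
If $\Box u=H_1+H_2$, then, with $C$ independent of $I$,
\begin{equation}\label{main}
\|u\|_{L^4L^{12}}^2\le C\Big(\|u\|_E^2+\|H_1\|_{L^1L^2}^2
+\|H_2\|_{L^{s'}L^{s'}}\|u\|_{1,s}\Big).
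\end{equation}
\end{proposition}

\begin{proof}
Denote the bracket by $\mathcal R$. By a partition of unity we may work on $\R^3$
with $\Box=\pa_t^2-a^{ij}\pa_i\pa_j$, where $a$ is bounded, Lipschitz and uniformly
positive. Lower order terms are absorbed in $H_1$. We use the commutator theorem
of Calder\'on and Coifman--Meyer \cite{CM}: if
$|\pa^\alpha m(\xi)|\le C_\alpha\jb\xi^{1-|\alpha|}$, then
\begin{equation}\label{cm}
\|[m(D),c]\|_{L^2\to L^2}\le C\|c\|_{W^{1,\infty}},
\end{equation}
where $C$ depends on finitely many $C_\alpha$.

\smallskip\noindent
{\bf Step 1 (Reduction to a half wave at one frequency).}
Let $q(x,\xi)=(a^{ij}\xi_i\xi_j)^{1/2}$, cut off near $\xi=0$. Expansion in
spherical harmonics gives $q=\sum c_j(x)m_j(\xi)$. The $m_j$ are real even symbols
of order one with polynomially growing seminorms, and $\|c_j\|_{W^{1,\infty}}$
decreases rapidly. Similarly $1/q=\sum c_j'm_j'$ for large $\xi$. Put
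$\cQ=q(x,D)$, and let $P_\la$ be Littlewood--Paley projections with real even
symbols.

By \eqref{cm}, $\cQ^2+a^{ij}\pa_i\pa_j$ maps $H^1$ to $L^2$, and $\cQ-\cQ^*$ is
bounded on $L^2$. For $T=\sum\pm P_\la$, apply \eqref{cm} to
$[T,c]m(D)=[Tm(D),c]-T[m(D),c]$ and average over the signs. This yields
$\sum_\la\|[\cQ,P_\la]w\|^2\lesssim\|w\|^2$.

Let $U=u_t-i\cQ u$. By Mikhlin's theorem $\|U\|_{L^sL^s}\lesssim\|u\|_{1,s}$.
The function $W=P_\la U$ satisfies
\[(\pa_t+i\cQ)W=F_\la+G_\la,\qquad G_\la=P_\la H_2,\qquad
\sum_\la\|F_\la\|_{L^1L^2}^2\lesssim\mathcal R.\]
For $J\subset I$ put
\[D_\la(J)=\int_J\|G_\la\|_{s'}\|W\|_s\,dt,\qquad
E_\la=\sup_I\|W\|^2+\|F_\la\|_{L^1L^2}^2+D_\la(I).\]
For a fixed $t_0\in I$, the energy estimate gives
$E_\la\lesssim\|W(t_0)\|^2+\|F_\la\|_{L^1L^2}^2+D_\la(I)$. Since $s'\le2$, the
Littlewood--Paley inequality gives
$\sum\|G_\la\|_{L^{s'}L^{s'}}^2\lesssim\|H_2\|_{L^{s'}L^{s'}}^2$. Hence
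$\sum E_\la^2\lesssim\mathcal R^2$. We shall prove, for large $\la$, that
\begin{equation}\label{goal}
\|W\|_{L^4L^{10}}^2\lesssim\la^{19/10}E_\la.
\end{equation}

This implies \eqref{main}. Indeed, $P_\la\cQ u=-\operatorname{Im}W$, and
$(1/q)(x,D)$ has norm $O(\la^{-1})$ on $L^{10}$ at frequency $\la$. Moreover,
\[(1/q)(x,D)P_\la\cQ u-P_\la u=\sum_{i,j}c_i'\,[m_i'(D)P_\la,c_j]\,m_j(D)u.\]
These commutators have kernels $O(\la\jb{\la(x-x')}^{-10})$, so the right side is
$O(\la^{-4/5}\|u\|_E)$ in $L^{10}$. Low frequencies are handled by Bernstein's
inequality. Thus
$\sum_\la(\la^{1/20}\|P_\la u\|_{L^4L^{10}})^4\lesssim\mathcal R^2$, and we
conclude by the embedding $B^{1/20}_{10,4}(\R^3)\subset L^{12}(\R^3)$.

\smallskip\noindent
{\bf Step 2 (Sectors).}
Let $\theta$ be dyadic with $\theta_0\le\theta\le1$, where
$\theta_0\approx\la^{-1/3}$, and put $\ell=(\la\theta)^{-1}$. Let $\om$ run over a
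maximal $\theta$-separated subset of $S^2$. A symbol is \emph{adapted} to $\om$ if
it is supported in $\{|\xi|\approx\la,\ |\xi/|\xi|-\om|\lesssim\theta\}$ and its
derivatives $(\om\cdot\nabla)^i\nabla^j$ are $O(\la^{-i}(\la\theta)^{-j})$.
Its kernel is then dominated by
\[K_\om(h)=\la^3\theta^2\jb{\la\om\cdot h}^{-50}\jb{h/\ell}^{-50}.\]
Choose adapted multipliers $P_\om=P_\om^\theta$, supported where
$|\xi/|\xi|-\om|\le2\theta$, whose sum is $1$ on the spectrum of $W$.
Then $W_\om=P_\om W$ solves
\[(\pa_t+i\cQ)W_\om=R_\om:=P_\om F_\la+P_\om G_\la+i[\cQ,P_\om]W.\]
For an interval $J\subset I$ with $|J|\le\theta$, put
$E_\om=\sup_J\|W_\om\|^2+\int_J\|W_\om R_\om\|_1\,dt$. We claim that
\begin{equation}\label{sum}
\sum_\om E_\om\lesssim E_\la+\theta^{-1/2}D_\la(J).
\end{equation}

Split a Lipschitz function $c$ as $c^\flat+c^\sharp$, where $c^\flat$ has spectrum
in $|\xi|\le\la\theta/100$ and
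$\|\nabla c^\flat\|_\infty+\ell^{-1}\|c^\sharp\|_\infty\lesssim\|c\|_{W^{1,\infty}}$.
By the kernel bound, $[c^\flat,P_\om]$ has norm $O(\ell)$, and it sees only the
frequencies in a slightly larger sector. The terms $c^\sharp P_\om$ and
$P_\om c^\sharp$ are square summable by orthogonality. Hence
\[\sum_\om\|[\cQ,P_\om]W\|^2\lesssim(\la\ell)^2\|W\|^2=\theta^{-2}\|W\|^2.\]
Since $|J|\le\theta$, the function $R_\om'=R_\om-P_\om G_\la$ satisfies
$\sum_\om\|R_\om'\|_{L^1(J;L^2)}^2\lesssim E_\la$.

There are $O(\theta^{-2})$ sectors. Interpolation of the $L^2$ bound with the
$L^\infty$ and $L^1$ bounds gives
\[\Big(\sum_\om\|W_\om\|_s^s\Big)^{1/s}\lesssim\|W\|_s,\qquad
\Big(\sum_\om\|P_\om G_\la\|_{s'}^{s'}\Big)^{1/s'}
\lesssim\theta^{-2(1-2/s)}\|G_\la\|_{s'}.\]
As $2(1-2/s)\le1/2$, we get
$\sum_\om\int_J\|W_\om P_\om G_\la\|_1\lesssim\theta^{-1/2}D_\la(J)$.
Finally, with $t_J$ the left endpoint of $J$, the energy estimate gives
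\[E_\om\lesssim\|W_\om(t_J)\|^2+\|R_\om'\|^2_{L^1(J;L^2)}
+\int_J\|W_\om P_\om G_\la\|_1\,dt.\]
Summation proves \eqref{sum}.

\smallskip\noindent
{\bf Step 3 (Interaction estimate).}
We claim that there is a constant $L\ge6$ such that
\begin{equation}\label{int}
\int_J\iint\jb{(x-x')/\ell}^{-10}|W_\om(x)|^2|W_{\om'}(x')|^2\,dx\,dx'\,dt
\lesssim\frac{E_\om E_{\om'}}{\la\theta^2}
\end{equation}
if $|\om-\om'|\ge L\theta$. For $\theta=\theta_0$ this holds for all pairs,
because then $|J|\lesssim(\la\theta^2)^{-1}$.

Let $\bv_\om(x)=a(x)\om/(a(x)\om\cdot\om)^{1/2}$. The symbol
$q(x,\xi)-\bv_\om(x)\cdot\xi$ is homogeneous and vanishes to second order on the
ray through $\om$. After a cutoff to the sector, it and its $x$-gradient are
$\la\theta^2$ times adapted symbols. Therefore
\[i\cQ W_\om=\bv_\om\cdot\nabla W_\om+i\int T(x,x-x')W_\om(x')\,dx',\]
where $|T(x,h)|+|\nabla_xT(x,h)|\lesssim\la\theta^2K_\om(h)$. Since the symbol is
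real, $T(x,-h)=\overline{T(x,h)}$. For a real bounded Lipschitz function $\phi$,
the contribution of $T$ to $\frac d{dt}\int\phi|W_\om|^2$ is thus
\[-i\iint\overline{W_\om(x)}\,W_\om(x')
\big[\phi(x)T(x,x-x')-\phi(x')T(x',x-x')\big]\,dx\,dx'.\]
Using $2|W_\om(x)W_\om(x')|\le|W_\om(x)|^2+|W_\om(x')|^2$ and
$\la\theta^2\ell\le1$, we obtain
\begin{multline}\label{transport}
\Big|\frac d{dt}\int\phi|W_\om|^2-\int\bv_\om\cdot\nabla\phi\,|W_\om|^2\Big|
\lesssim\|\phi\|_\infty\big(\|W_\om\|^2+\|W_\om R_\om\|_1\big)\\
+\la\theta^2\iint K_\om(h)|\phi(x)-\phi(x-h)|\,|W_\om(x)|^2\,dh\,dx.
\end{multline}

Let $n=(\om-\om')/|\om-\om'|$. In terms of lengths and angles for the form $a(x)$,
\[(\om-\om')\cdot(\bv_\om-\bv_{\om'})
=(|\om|_a+|\om'|_a)\big(1-\cos\angle_a(\om,\om')\big)\gtrsim|\om-\om'|^2.\]
Consequently,
\begin{equation}\label{transv}
n\cdot\big(\bv_\om(x)-\bv_{\om'}(x')\big)\ge(cL-C)\theta
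\qquad\text{if }|x-x'|\le2\theta.
\end{equation}
Take $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Set
\[\Phi(x)=\arctan(n\cdot x/\ell)\,\chi(x/\theta),\qquad
w(x)=\ell^{-1}\jb{n\cdot x/\ell}^{-2}\chi(x/\theta).\]
Then $\nabla\Phi=wn+O(\theta^{-1})$ and
$|\Phi(x)-\Phi(x-h)|\lesssim|h|\jb{h/\ell}^2w(x)+|h|/\theta$. Hence
\[\la\theta^2\int K_\om(h)|\Phi(x)-\Phi(x-h)|\,dh\lesssim\theta w(x)+1,\]
and likewise for $\om'$. Consider
$\mathcal I=\iint\Phi(x-x')|W_\om(x)|^2|W_{\om'}(x')|^2$. Applying
\eqref{transport} in each variable and using \eqref{transv}, we find
\begin{align*}
\mathcal I'\ge{}&(cL-C)\,\theta\iint w(x-x')|W_\om(x)|^2|W_{\om'}(x')|^2
-C\theta^{-1}\|W_\om\|^2\|W_{\om'}\|^2\\
&-C\|W_{\om'}\|^2\|W_\om R_\om\|_1-C\|W_\om\|^2\|W_{\om'}R_{\om'}\|_1,
\end{align*}
where $c,C$ do not depend on $L$. Fix $L$ with $cL-C\ge1$ and integrate over $J$.
Since $|\mathcal I|\lesssim E_\om E_{\om'}$ and $|J|\le\theta$,
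\[\int_J\iint w(x-x')|W_\om(x)|^2|W_{\om'}(x')|^2\lesssim\theta^{-1}E_\om E_{\om'}.\]
Now \eqref{int} follows from $\jb{x/\ell}^{-10}\le\ell w(x)+\ell/\theta$ and
$\ell/\theta=(\la\theta^2)^{-1}$.

\smallskip\noindent
{\bf Step 4 (Summation over angles).}
Let $P$ and $P'$ be adapted to $\om$ and $\om'$. On a cube of side $\ell$ with
centre $x_0$, Young's inequality gives
\[\|PW_\om\|_{L^{10}(\rm cube)}^2\lesssim(\la^3\theta^2)^{4/5}
\int\jb{(x-x_0)/\ell}^{-20}|W_\om|^2.\]
Multiply by the same bound for $P'W_{\om'}$ and sum over a tiling of $\R^3$, using
$\ell^2\subset\ell^5$. For the pairs in \eqref{int} this gives
\begin{equation}\label{bil}
\|PW_\om\,P'W_{\om'}\|_{L^2(J;L^5)}\lesssim\la^{19/10}\theta^{3/5}(E_\om+E_{\om'}).
\end{equation}
Put $N_\theta=\sum_{|\om-\om'|\le4L\theta}W_\om W_{\om'}$, so that $N_1=W^2$.
Let $\nu,\nu'$ index the sectors of size $\theta/2$. Then
\[N_\theta-N_{\theta/2}=\sum_{\om,\om',\nu,\nu'}
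\big(1_{|\om-\om'|\le4L\theta}-1_{|\nu-\nu'|\le2L\theta}\big)
\,P_\nu^{\theta/2}W_\om\;P_{\nu'}^{\theta/2}W_{\om'}.\]
A nonzero term has $|\nu-\om|\le3\theta$ and $|\nu'-\om'|\le3\theta$, and therefore
$L\theta\le|\om-\om'|\le4L\theta$. Each $\om$ occurs in $O(1)$ such terms.
By \eqref{bil} and \eqref{sum},
\[\|N_\theta-N_{\theta/2}\|_{L^2(J;L^5)}\lesssim
\la^{19/10}\theta^{3/5}\big(E_\la+\theta^{-1/2}D_\la(J)\big).\]
Divide $I$ into $O(\theta^{-1})$ intervals $J$ and take the $\ell^2$ sum. Since
$D_\la$ is additive in $J$,
\[\|N_\theta-N_{\theta/2}\|_{L^2(I;L^5)}\lesssim\la^{19/10}\theta^{1/10}E_\la.\]
The same bound holds for $N_{\theta_0}$. Summing over $\theta$ gives \eqref{goal}.
\end{proof}

The dissipation controls only $u_t$. The next lemma recovers the spatial gradient.

\begin{lemma}\label{l:grad}
With $C$ independent of $I$,
\[\|u\|_{1,s}\le C\|u_t\|_{L^sL^s}
+C|I|^{1/s-3/8}\big(\|u\|_E+\|\Box u\|_{L^{8/5}L^{8/5}}\big).\]
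\end{lemma}

\begin{proof}
Let $\mathcal L=1-\pa_t^2-\Delta$ on $\R\times\cM$. Its leading coefficients are
continuous, so $\mathcal L^{-1}$ maps $L^q$ to $W^{2,q}$ for $1<q<\infty$. We have
\[\mathcal L(u1_I)=-2\pa_t(u_t1_I)+(u+\Box u)1_I+u_t\,\pa_t1_I-\pa_t(u\,\pa_t1_I).\]
Apply $\nabla\mathcal L^{-1}$. The first term is bounded in $L^s$ by
$C\|u_t\|_{L^sL^s}$. The second is bounded in $L^{8/3}$, because
$W^{1,8/5}\subset L^{8/3}$ in dimension four. The last two terms produce functions
$\pm\nabla e^{-|t-t_0|\sqrt{1-\Delta}}\phi$, with $t_0\in\pa I$ and
$\|\phi\|_{H^1}\lesssim\|u\|_E$. These are bounded in
$L^\infty L^2\cap L^2H^{1/2}\subset L^{8/3}L^{8/3}$. H\"older's inequality on
$I\times\cM$ completes the proof.
\end{proof}

\section{Space-time estimates}\label{s:st}
We begin with the lemma that handles quintic growth. It concerns functions
$u\in H^2(I\times\cM)$.

\begin{lemma}\label{l:nc}
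Assume {\rm(F2)}. For all $R,\eps>0$ there are $\delta,C_*>0$ with the following
property. Suppose that $|I|\le\delta$, $\|u\|_E\le R$, $\Box u+f(u)=H$, and
\begin{equation}\label{small}
\sup_{x_0\in\cM}\int_I\int_\cM|H|\Big(|\pa u|+\frac{|u|}{\dist(x,x_0)}\Big)\le\delta.
\end{equation}
Then $\|u(t)\|_{10}^5\le\eps\|u(t)\|_{12}^4+h(t)$, where $h\ge0$ and $\int_Ih\le C_*$.
\end{lemma}

\begin{proof}
Add a constant to $F$ so that $F\approx1+\si^6$. The inequality $\si f-4F\ge-C$
persists. Put $e=\frac12|\pa u|^2+F(u)$.

\smallskip\noindent
{\bf Step 1 (Few scales are visible from a given time).}
Fix $t_*\in I$ and $\eta'>0$. Call a dyadic number $d$ \emph{bad} if there are
$t\in I$ and $x_1\in\cM$ with
\[d\le|t-t_*|\le2d,\qquad\int_{B(x_1,d)}u(t)^6\ge\eta'.\]
We claim that if $\delta\le\delta(\eta',R)$, then at most $C(\eta',R)$ numbers are bad.

Let $\mu=e(t_*)\,dx$, a measure of mass at most $C_R$. By the local energy
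inequality and \eqref{small}, for every ball or annulus $A$,
\begin{equation}\label{speed}
\int_Ae(t)\le\mu\{x:\dist(x,A)\le|t-t_*|\}+\delta.
\end{equation}
Let $\eps_1>0$ be small. For all but $C_R\,\eps_1^{-2}\log(1/\eps_1)$ dyadic $d$,
\begin{equation}\label{pairs}
(\mu\otimes\mu)\{(x,x'):\eps_1d\le\dist(x,x')\le9d\}\le\eps_1^2.
\end{equation}
It suffices to show that such a $d$ is not bad. Suppose that it is. By time
reversal and translation, assume $t_*=0<t$. If $\eps_1$ and $\delta$ are small,
\eqref{speed} gives $\mu(B(x_1,3d))\ge\eps_1$. By \eqref{pairs} there is then
$x_0\in B(x_1,3d)$ with
\begin{equation}\label{ann}
\mu\{x:\eps_1d\le\dist(x,x_0)\le9d\}\le\eps_1.
\end{equation}

Take coordinates centred at $x_0$ with $a(0)=\mathrm{Id}$. In the following
formulas derivatives and lengths are Euclidean, and $\Delta_0$ is the Euclidean
Laplacian. Put
\begin{align*}
Xu&=(t^2+|x|^2)u_t+2t\,x\cdot\nabla u+2tu,\\
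\Theta&=(t^2+|x|^2)\big(\tfrac12|\pa u|^2+F(u)\big)+2tu_t\,x\cdot\nabla u+2tuu_t-u^2.
\end{align*}
The conformal identity is
\begin{equation}\label{conf}
\pa_t\Theta+\dv j=\big(u_{tt}-\Delta_0u+f(u)\big)Xu-2t\big(uf(u)-4F(u)\big),
\end{equation}
where $j=tx(|\nabla u|^2-u_t^2+2F(u))-(Xu)\nabla u$. In particular
$|j|\lesssim(t^2+|x|^2)e+u^2$. Moreover,
\begin{align*}
\Theta+\dv(xu^2)={}&\tfrac12\big(|tu_t+x\cdot\nabla u+2u|^2+|t\nabla u+xu_t|^2
+|x\wedge\nabla u|^2\big)\\&+(t^2+|x|^2)F(u).
\end{align*}
Multiply \eqref{conf} by a cutoff $\chi(x/d)$, equal to $1$ for $|x|\le5d$ and to
$0$ for $|x|\ge6d$, and integrate over $[0,t]\times\R^3$. We have
\[u_{tt}-\Delta_0u+f(u)=H+\dv\big((a-\mathrm{Id})\nabla u\big)+O(|\nabla u|).\]
By \eqref{small}, $H$ contributes $O(d^2\delta)$. The last term contributes at most
$C_Rd^3$, and so does the middle one. To check this, integrate by parts in $x$.
The terms with second derivatives of $u$ are
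\[-\tfrac12\chi\,(a-\mathrm{Id})^{ij}\big((t^2+|x|^2)\pa_t+2tx\cdot\nabla\big)
(\pa_iu\,\pa_ju).\]
Integrate these by parts once more, and use $a-\mathrm{Id}=O(d)$ and
$\nabla a=O(1)$. Since $\si f-4F\ge-C$ and $d\le\delta$, we arrive at
\[d^2\!\int_{|x|\le5d}\!F(u(t))\lesssim\int_{|x|\le6d}\!|x|^2d\mu
+\sup_{[0,t]}\int_{5d\le|x|\le6d}\!(d^2e+u^2)+C_Rd^2\delta.\]
On the annulus $\int u^2\lesssim d^2(\int u^6)^{1/3}$. By \eqref{speed} and
\eqref{ann}, the right side is at most $C_Rd^2(\eps_1+\delta)^{1/3}$. The left
side is at least $cd^2\eta'$. This is a contradiction for small $\eps_1$ and $\delta$.

\smallskip\noindent
{\bf Step 2 (Counting concentrations).}
For dyadic $\rho\le|I|$ put $b_\rho(t)=\rho^{-1}\sup_x\|u(t)\|_{L^2(B(x,\rho))}$. Then
\[|b_\rho(t)-b_\rho(t')|\le R|t-t'|/\rho,\qquad
b_\rho(t)^6\lesssim\sup_x\int_{B(x,\rho)}u(t)^6.\]
Fix $\eta\in(0,R)$. Let $T_\rho$ be a maximal $\rho$-separated subset of
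$\{t\in I:b_\rho(t)>\eta\}$, and let $\mathcal P=\{(t,\rho):t\in T_\rho\}\subset\R^2$.
We claim that $\#\mathcal P\le C(\eta,R)$ if $\delta\le\delta(\eta,R)$.

Distinct points $(t,\rho),(t',\rho')$ of $\mathcal P$ are at distance at least
$\frac12\max\{\rho,\rho'\}$. A finite planar set of diameter $D$ splits into $256$
parts of diameter at most $D/8$. Each of its points is at distance between $D/2$
and $D$ from another one. Suppose that $\#\mathcal P>256^n$. Passing repeatedly to
the most populous part of a finite subset, we find a point $(t_*,\rho_*)$ and
points $(t_i,\rho_i)$, $1\le i\le n$, whose distances $d_i$ from it satisfy
$0<d_{i+1}\le d_i/4$.

For $i\le n-2$ we have $\rho_*\le2d_n\le d_i/8$, and so
$|t_i-t_*|+\rho_i\approx d_i$. Move $t_i$ inside $I$ by at most $\eta\rho_i/(2R)$.
We can thereby make $|t_i-t_*|$ comparable to $d_i$, with constants depending on
$\eta$ and $R$, while keeping $b_{\rho_i}(t_i)\ge\eta/2$. A ball of radius $\rho_i$
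is then covered by $C(\eta,R)$ balls of radius $|t_i-t_*|/2$. Hence some dyadic
number comparable to $d_i$ is bad, for a suitable $\eta'=\eta'(\eta,R)$. Step 1
now bounds $n$.

\smallskip\noindent
{\bf Step 3 (Conclusion).}
Let $\rho(t)$ be the least dyadic $\rho\le|I|$ with $b_\rho(t)>\eta$, or $|I|$ if
there is none. It is positive because $u(t)\in L^6$. Moreover,
\[\int_I\frac{dt}{\rho(t)}\le1+\sum_\rho\frac{|\{b_\rho>\eta\}|}\rho\le1+2\,\#\mathcal P.\]
Fix $t$. For dyadic $\rho<\rho(t)$ put $l=C_0\eta\rho^{-1/2}$. If $C_0$ is large,
Chebyshev's inequality shows that $\{|u|>l/2\}$ fills at most half of any ball of
radius $\rho$. Apply Poincar\'e's inequality on such balls to the truncation
$\min\{(|u|-l/2)_+,l/2\}$, and sum over a covering of bounded overlap. This gives
\[l^6\,|\{|u|>l\}|\lesssim l^4\rho^2\int_{l/2<|u|<l}|\nabla u|^2
\lesssim\eta^4\int_{l/2<|u|<l}|\nabla u|^2.\]
Summing over $\rho$, we get $\int_{|u|>l_0}u^6\lesssim\eta^4R^2$ with
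$l_0\approx\eta\rho(t)^{-1/2}$. Therefore
\[\|u\|_{10}^5\le l_0^2\|u\|_6^3+\|u1_{\{|u|>l_0\}}\|_6\|u\|_{12}^4
\le C_R/\rho(t)+C_R\,\eta^{2/3}\|u\|_{12}^4.\]
It remains to choose $\eta$ small.
\end{proof}

We return to the coupled system and introduce truncated sources. Take a smooth odd
$\varrho$ with $0\le\varrho'\le1$, equal to the identity on $[-1,1]$ and constant
on $[2,\infty)$. For $N\ge\si_0$ put
\[f_N(\si)=f\big(N\varrho(\si/N)\big)+\si-N\varrho(\si/N).\]
This function is globally Lipschitz and equals $f$ on $[-N,N]$. It satisfies the
second item of Assumption~\ref{h:0} uniformly in $N$. The estimates of
Section~\ref{ss:en} therefore hold for $f_N$ with constants independent of $N$.

For the rest of the section, $y$ is a strong solution on $[0,1]$ of \eqref{sys}
with $f_N$ in place of $f$, and $\|y(0)\|_Y\le R$. By \eqref{en} and \eqref{g-eps},
\begin{equation}\label{apriori}
\sup\|y\|_Y+\|z_t\|_{L^sL^s}+\|g(z_t)\|_{L^{s'}L^{s'}}
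+\|\nabla\theta\|_{L^2L^2}\le C_R.
\end{equation}
The thermal smoothing allows us to remove the boundary datum.

\begin{lemma}\label{l:lift}
There is $\varphi\in H^2((0,1)\times\Om)$ with $\pa_\nu\varphi=\kappa v_t$ such that,
for every $y_e\in\cN$,
\[\|\varphi\|_{H^2}\le C_R\big(\sup\|y-y_e\|_Y+\|\nabla\theta\|_{L^2L^2}\big).\]
\end{lemma}

\begin{proof}
By the inverse trace theorem, it suffices to bound $v_t$ in
$H^{1/2}((0,1)\times\Gamma)$. Extension by zero maps $D(\cA^{1/4})$ into
$H^{1/2}(\Gamma)$. So it is enough to bound $v_t$ in
$H^{1/2}_tL^2(\Gamma_0)\cap L^2_tD(\cA^{1/4})$.

Let bars denote differences with $y_e$. Project \eqref{plate} and \eqref{heat} on
an eigenfunction of $\cA$ with eigenvalue $\mu\ge\mu_1>0$, keeping the same letters
for the components. For $n\in\{0,\pi,2\pi,\dots\}$, let $h^c$ and $h^s$ be the
integrals of $h$ against $\cos nt$ and $\sin nt$ over $(0,1)$. Put
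$b=\sum_{t=0,1}(|\theta(t)|+\mu|\bar v(t)|)$.

From $v_t=-\theta-\theta_t/\mu$ we get
\[|v_t^c|\lesssim|\theta^c|+|\theta^s|+b/\mu\qquad(n\le2\mu).\]
For $n>2\mu$, test \eqref{plate} with $\sin nt$ and use
$n\bar v^s=v_t^c-[\bar v\cos nt]_0^1$. This gives
\[\Big(1+\gamma\mu-\frac{\mu^2}{n^2}\Big)v_t^c=-\kappa\bar z^c
-\frac{\mu^2}{n^2}[\bar v\cos nt]_0^1-\frac\mu n\theta^s+\frac1n\bar B^s.\]
The factor on the left is at least $3/4$. Hence
\[\sum_n(n+\mu^{1/2})|v_t^c|^2\lesssim\mu\int_0^1|\theta|^2+b^2
+\int_0^1|\bar B|^2+\sum_nn|\bar z^c|^2.\]
Sum over the eigenfunctions. The left side controls the required norms. The last
term is bounded by
$C\|\bar z\|^2_{H^{1/2}_tL^2(\Gamma)}\le C\|\bar z\|_{H^1((0,1)\times\Om)}^2$,
and $\|\bar B\|\le C_R\|\cA\bar v\|$.
\end{proof}

\begin{proposition}\label{p:low}
Let $p<5/3$, and suppose that $|z|\le N$ on $[0,T_1]\times\Om$, where $T_1\le1$.
Let $y_e\in\cN$ and $u=z-z_e-\varphi$. Then, on $[0,T_1]$,
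\[\|z\|_{L^4L^{12}}+\|u\|_{1,s}\le C_R,\]
with $C_R$ independent of $N$ and $T_1$.
\end{proposition}

\begin{proof}
Since $y$ is strong, $g(z_t)\in L^\infty L^2$, and so $z\in H^2((0,1)\times\Om)$.
The function $\psi=z_e+\varphi$ is bounded in $H^2((0,1)\times\Om)$. Hence $\psi$
is bounded in $L^\infty(H^1\cap L^{12})$, and $\psi_t$ in
$L^\infty L^2\cap L^4L^4$. We have $\pa_\nu u=0$. After even extension to $\cM$,
\[\Box u=-g(z_t)-f(z)-\Box\psi,\qquad\|u\|_E\le C_R.\]
For $I\subset[0,T_1]$ put $S(I)=\|u\|_{L^4(I;L^{12})}$. We shall find $S_*$ and
$\tau$, depending only on $R$, such that
\begin{equation}\label{boot}
|I|\le\tau\ \text{ and }\ S(I)\le S_*\quad\Longrightarrow\quad S(I)\le S_*/2.
\end{equation}
By continuity, $S(I)\le S_*$ whenever $|I|\le\tau$. The proposition then follows
by subdivision and Lemma~\ref{l:grad}. In the argument below $\tau$ is chosen last,
and the constants $C_R$ do not depend on $S_*$.

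Assume the left side of \eqref{boot}. Since $\|z\|_8^8\le\|z\|_6^4\|z\|_{12}^4$,
the norm of $\Box u$ in $L^{8/5}(I\times\cM)$ is at most $C_R(1+S_*^{5/2})$.
Now $s<8/3$, so Lemma~\ref{l:grad} gives $\|u\|_{1,s}\le C_R$ on $I$ if $\tau$ is
small. Apply Proposition~\ref{p:main} with $H_2=-g(z_t)$. We obtain $C_1=C_1(R)$
such that
\begin{equation}\label{S}
S(I')\le C_1\big(1+\|f(z)\|_{L^1(I';L^2)}\big)\qquad\text{for all }I'\subset I.
\end{equation}

We claim that for every $\eps>0$, if $\tau$ is small in terms of $R,\eps,S_*$, then
\begin{equation}\label{f-split}
\|f(z(t))\|\le\eps\|u(t)\|_{12}^4+h(t),\qquad\int_Ih\le C_2(R,\eps).
\end{equation}
Under (F1) this follows from $|f(\si)|\le\eps'|\si|^5+C_{\eps'}$, with $h$ constant.
Under (F2), write
\[\Box u+f(u)=H_1-g(z_t),\qquad H_1=f(u)-f(z)-\Box\psi.\]
We have
$\|f(u)-f(z)\|\le C_R(1+\|u\|_{48/5}^4)\le C_R(1+\|u\|_{12}^3)$, and therefore
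\[\|H_1\|_{L^1(I;L^2)}\le C_R\tau^{1/4}(1+S_*^3).\]
By Hardy's inequality in $L^2$, $H_1$ contributes at most $\delta/2$ to
\eqref{small} when $\tau$ is small. By Hardy's inequality in $L^s$, which holds
since $s<3$, the contribution of $g(z_t)$ is at most
\[C\int_I\|g(z_t)\|_{s'}\big(\|u_t\|_s+\|u\|_{W^{1,s}(\cM)}\big)\,dt\le C_R.\]
Thus $I$ splits into at most $C_R/\delta+1$ intervals on which \eqref{small} holds.
Lemma~\ref{l:nc} and the bound $\|f(z)\|\le C_R+C\|u\|_{10}^5$ give \eqref{f-split}.

Take $\eps=(4C_1)^{-4}$. Split $I$ into at most $C_2+1$ intervals on which
$\int h\le1$. On any subinterval of one of these, \eqref{S} gives
$S\le2C_1+C_1\eps S^4$. By continuity $S\le3C_1$ on each of them. Hence
$S(I)\le3C_1(C_2+1)^{1/4}$, and \eqref{boot} holds with $S_*=6C_1(C_2+1)^{1/4}$.
\end{proof}

\begin{proposition}\label{p:high}
If $p\ge5/3$, then $\int_0^1\|z\|_{3k+3}^{k+1}\,dt\le C_R$, independently of $N$.
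\end{proposition}

\begin{proof}
Put $Z=\min\{|z|,n\}$, $j=Z^{k-1}z$ and $w=Z^{(k-1)/2}z$, and test \eqref{wave}
with $j$. We have $|(z_t,j)|+\|w\|\le C_R$, $f_N(z)j\ge-C$ and
$\nabla z\cdot\nabla j\ge c|\nabla w|^2$. Hence
\[c\int_0^1\|w\|_{H^1}^2\le C_R+\int_0^1\!\!\int_\Om
\big(kZ^{k-1}z_t^2+|g(z_t)||j|\big)+\int_0^1\!\!\int_{\Gamma_0}|v_t||j|.\]
Since $kp=5$ and $k\le3$, both $|j|^s$ and $Z^{(k-1)s/(s-2)}$ are at most
$1+w^2z^4$. Also $\int w^2z^4\le C_R\|w\|_{H^1}^2$. By Young's inequality and
\eqref{apriori}, the interior integral is at most
$\eps\int_0^1\|w\|_{H^1}^2+C_{\eps,R}$. The same bound holds for the boundary
integral, because $|j|\le|w|^{2k/(k+1)}$ and the trace maps $H^1(\Om)$ into
$L^4(\Gamma)$. Thus $\int_0^1\|w\|_6^2\le C_R$. Let $n\to\infty$.
\end{proof}

\begin{remark}\label{r:dir}
For the wave equation with the Dirichlet condition, use odd extension to $\cM$ and
take $\varphi=0$. On the second copy of $\Om$ the source becomes $-f(-\si)$, which
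satisfies the same hypotheses. Since $u=0$ on $\Gamma$, the potential energy
density has no jump there, and \eqref{conf} remains valid. In Lemma~\ref{l:ell}
take $Z=0$ on $\Gamma$. The other arguments need only the deletion of the plate
terms. Thus Corollary~\ref{c:wave} holds for the Dirichlet problem too.
\end{remark}

\section{Asymptotic smoothness and proof of Theorem~\ref{t:main}}\label{s:as}
We first show that little dissipation forces a solution to be near equilibrium.

\begin{lemma}\label{l:near}
For all $R,\eps>0$ there is $\delta>0$ with the following property. If
$\|y(0)\|_Y\le R$ and $\int_t^{t+1}\cD\le\delta$, then
$\sup_{[t+1,t+2]}\|y-y_e\|_Y\le\eps$ for some $y_e\in\cN$.
\end{lemma}

\begin{proof}
Otherwise there are bounded solutions $y_n$, with parameters $\gamma_n,\kappa_n$,
for which $\int_0^1\cD_n\to0$ and the conclusion fails at $t=0$. By \eqref{g-eps},
$z^n_t\to0$ in $L^sL^s$ and $g(z_t^n)\to0$ in $L^{s'}L^{s'}$. Also $\theta^n\to0$
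in $L^2H^1_0$. By the Arzel\`a--Ascoli theorem, along a subsequence,
\[z^n\to z_e\ \text{ in }C([0,1];H^{3/4}),\qquad
v^n\to v_e,\quad\cA^{-1}\theta^n\to0\ \text{ in }C([0,1];H_0^1).\]
The limits do not depend on $t$; for $v_e$ this follows from \eqref{heat}. Passing
to the limit in \eqref{sys} shows that $y_e=(z_e,0,v_e,0,0)\in\cN$.

Apply \eqref{db} to $y_n$ and $y_e$. The functional $\Lambda$ tends to $0$
uniformly, and the right side tends to $0$ in $L^1(0,1)$. Hence
$\|y_n(t_n)-y_e\|_Y\to0$ for some $t_n\in[0,1]$. By \eqref{lip},
$\sup_{[1,2]}\|y_n-y_e\|_Y\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:comp}
Let $(\gamma_n,\kappa_n)\to(\gamma_0,\kappa_0)$ and $t_n\to\infty$. Let $y_n$ be
uniformly bounded solutions on $[-t_n,\infty)$ with parameters $\gamma_n,\kappa_n$.
Then a subsequence converges in $Y_{\gamma_0}$, at every time, to a bounded full
trajectory of the system with parameters $\gamma_0,\kappa_0$.
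\end{proposition}

\begin{proof}
By \eqref{bnd} and the equations, we may assume that $y_n(t)\rightharpoonup y(t)$
for every $t$, and that $g(z_t^n)\rightharpoonup g_\infty$ locally in
$L^{s'}L^{s'}$. The limit has the regularity of Definition~\ref{d:sol}. It satisfies
\eqref{sys} with $g_\infty$ in place of $g(z_t)$. By Section~\ref{ss:en}, it obeys
\eqref{en} with dissipation $(g_\infty,z_t)+\|\nabla\theta\|^2$.

The energies of $y_n$ are monotone and bounded. By Helly's theorem we may assume
that they converge pointwise to a function $\cE_\infty$. Put
$\mathfrak d(t)=\cE_\infty(t)-\cE(y(t))$. Weak lower semi-continuity and Fatou's
lemma give $\mathfrak d\ge0$. From $(g(z_t^n)-g(z_t),z_t^n-z_t)\ge0$ we get
\[\liminf_n\int_{t'}^{t''}(g(z^n_t),z^n_t)\ge\int_{t'}^{t''}(g_\infty,z_t).\]
Comparing the energy identities, we see that $\mathfrak d$ is non-increasing.

Since $\cE_\infty$ is monotone and bounded,
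$\cE_\infty(-T-1)-\cE_\infty(-T)\to0$ as $T\to\infty$. Given $\eps>0$,
Lemma~\ref{l:near} shows that for each large $T$, the point $y_n(-T)$ is within
$\eps$ of $\cN$ for all large $n$. As $\cN$ is compact, a subsequence of these
points and their weak limit $y(-T)$ are within $2\eps$ of one equilibrium. Thus
$\mathfrak d(-T)\le C\eps$. It follows that $\mathfrak d\equiv0$.

Each lower semi-continuous term of the energy must therefore converge. Hence
$y_n(t)\to y(t)$ strongly in $Y_{\gamma_0}$. In particular $g_\infty=g(z_t)$, and
$y$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:comp} with fixed parameters gives asymptotic compactness. If
$\cE$ is constant along a trajectory, then $z_t=0$ and $\theta=0$, and so $v_t=0$
by \eqref{heat}. Thus $\cE$ is a strict Lyapunov function. It is bounded on bounded
sets, its sublevel sets are bounded, and $\cN$ is bounded. An asymptotically
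compact system with these properties has the compact global attractor $M^u(\cN)$,
and all its trajectories approach $\cN$; see \cite[Section~7.5]{CL2}. On $M^u(\cN)$
we have $\cE\le\max_\cN\cE$, which does not depend on $\gamma,\kappa$.
\end{proof}

\section{Stabilizability estimate}\label{s:stab}
\begin{proposition}\label{p:stab}
Let Assumption~\ref{h:1} hold. For every $R$ there are $C,\om>0$ such that any two
solutions with initial data of norm at most $R$ satisfy
\begin{equation}\label{stab}
\|\bar y(t)\|_Y^2\le Ce^{-\om t}\|\bar y(0)\|_Y^2
+C\sup_{[0,t]}\big(\|\bar z\|^2+\|\bar v\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lip}, it suffices to consider the strong solutions constructed in the
Appendix. We first show that, for every $\eps>0$,
\begin{equation}\label{Ksmall}
\int_{t_1}^{t_2}K\,dt\le\eps(t_2-t_1)+C_{\eps,R}.
\end{equation}
For $p\ge5/3$ this follows from \eqref{K}, Young's inequality, \eqref{g-eps} and
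\eqref{bnd}.

Let $p<5/3$, and let $y$ be one of the two solutions. On bounded time intervals it
solves a truncated problem with $|z|\le N$. Fix $\eps_1>0$. By \eqref{bnd} and
Lemma~\ref{l:near}, on all but $C(\eps_1,R)$ of the intervals $[j,j+1]$,
$j=0,1,\dots$, there is $y_e\in\cN$ with
\[\sup\|y-y_e\|_Y+\|\nabla\theta\|_{L^2L^2}+\|g(z_t)\|_{L^{s'}L^{s'}}\le\eps_1.\]
On such an interval, Lemma~\ref{l:lift} gives $\|\varphi\|_{H^2}\le C_R\eps_1$.
Apply Proposition~\ref{p:main} to $u=z-z_e-\varphi$, with
\[H_1=f(z_e)-f(z)-\Box\varphi,\qquad H_2=-g(z_t).\]
We have $\|f(z)-f(z_e)\|\le C(1+\|z\|_{12}^4)\|z-z_e\|_6$. In view of
Proposition~\ref{p:low}, we obtain $\|z-z_e\|_{L^4L^{12}}^2\le C_R\eps_1$. Since
$|z_e|\le\si_0$, we have $|z|\le2|z-z_e|$ wherever $|z|>2\si_0$. So this interval
contributes at most $C_R\eps_1^2$ to $\int K$. Each exceptional interval contributes
at most $C_R$. This proves \eqref{Ksmall}.

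Let $\cD_1,\cD_2$ be the dissipations of the two solutions. Assumption~\ref{h:1}
gives $m\|\bar z_t\|^2\le(\bar g,\bar z_t)$. With $G=\bar g/\bar z_t$ (and $G=0$
where $\bar z_t=0$), it also gives
\begin{equation}\label{gz}
|(\bar g,\bar z)|^2\le(\bar g,\bar z_t)\,\|G\|_{3/2}\|\bar z\|_6^2,\qquad
\|G\|_{3/2}\le C(1+\cD_1+\cD_2).
\end{equation}
Add $\delta$ times \eqref{db} to \eqref{da}. For small $\delta=\delta(R)$, the
functional $\Psi=\widetilde E+\delta\Lambda$ is comparable to $E$, and
\[\Psi'+2\om\Psi\le C_R(K+\cD_1+\cD_2)\Psi+C_R\,\lot\]
for some $\om>0$. By \eqref{Ksmall} and \eqref{bnd}, the integral of
$C_R(K+\cD_1+\cD_2)$ over $[t_1,t_2]$ is at most $\om(t_2-t_1)+C$. Gronwall's
lemma gives \eqref{stab}.
\end{proof}

\section{Proof of Theorem~\ref{t:main2} and Theorem~\ref{t:usc}}\label{s:last}
We write $\mfA=\mfA^{\gamma,\kappa}$. Parts 1 and 2 follow the method of \cite{CL,BC}.

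\medskip\noindent
{\em 1. Fractal dimension.}
By \eqref{stab}, there is $T$ such that on $\mfA$
\[\|S_Ty^1-S_Ty^2\|_Y\le\tfrac14\|y^1-y^2\|_Y
+C\sup_{[0,T]}\big(\|\bar z\|+\|\bar v\|\big).\]
By \eqref{lip}, the map $y\mapsto(z,v)|_{[0,T]}$ is uniformly Lipschitz from $\mfA$
into $C_t(H^1\times H^2)\cap C_t^1(L^2\times L^2)$. This space does not depend on
the parameters, and it embeds compactly in $C_t(L^2\times L^2)$. So there is an
integer $n$, independent of $\gamma,\kappa$, with the following property: every
subset of $\mfA$ of diameter at most $\rho$ splits into $n$ parts whose images under
$S_T$ have diameter at most $\rho/2$. Since $S_T\mfA=\mfA$, iteration shows that
the fractal dimension is at most $\log_2n$.

\medskip\noindent
{\em 2. Smoothness.}
Let $y$ be a full trajectory in $\mfA$. For the pair $y(\cdot+h)$, $y$ we have
$\lot\le Ch^2$. Apply \eqref{stab} and let the initial time tend to $-\infty$. This
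gives $\|y(t+h)-y(t)\|_Y\le C|h|$, and hence $\|y_t\|_Y\le C$.

Equation \eqref{heat} now bounds $\|\cA\theta\|$. Equation \eqref{plate} bounds
$\|\cA^{3/2}v\|$, because $\cA^{-1/2}M_\gamma^{1/2}$ is uniformly bounded; if
$\gamma=0$ it bounds $\|\cA^2v\|$. Finally $z_{tt}+g(z_t)$ is bounded in $L^{p_*}$,
and $v_t$ in $H^1(\Gamma)$. Lemma~\ref{l:ell} bounds $z$ in $W^{2,p_*}$.

\medskip\noindent
{\em 3. The bound in $H^2$.}
Suppose that $g'(\si)\approx1+|\si|^{p-1}$, and put $\zeta=z_t$. Integrate
\eqref{da} for the pair $y(\cdot+h)$, $y$ and divide by $h^2$. Fatou's lemma gives
\begin{equation}\label{diss2}
\sup_t\int_t^{t+1}\!\!\int_\Om g'(\zeta)\zeta_t^2\le C.
\end{equation}
Since $g'(\zeta)\in L^\infty L^{3/2}$, it follows that
$g'(\zeta)\zeta_t\in L^2_{loc}L^{6/5}$. We may thus differentiate \eqref{wave}:
\[\zeta_{tt}+g'(\zeta)\zeta_t-\Delta\zeta+f'(z)\zeta=0,\qquad
\pa_\nu\zeta=\kappa v_{tt},\]
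in $L^2_{loc}(\R;H^1(\Om)')$. Let $j(\si)=\min\{|\si|,n\}^{p-1}\si$,
$J(\si)=\int_0^\si g'j$ and $w=\min\{|\zeta|,n\}^{(p-1)/2}\zeta$. Test with
$j(\zeta)$. For $\Psi=(\zeta_t,j(\zeta))+\int J(\zeta)$ we obtain
\[\Psi'+\int j'(\zeta)|\nabla\zeta|^2+\int f'(z)w^2
=\int j'(\zeta)\zeta_t^2+\kappa(v_{tt},j(\zeta))_{\Gamma_0}.\]
The following bounds are uniform in $n$. First, $j'\lesssim g'$,
$j'(\zeta)|\nabla\zeta|^2\gtrsim|\nabla w|^2$ and $\|w\|\le C$. Next,
$J(\zeta)\approx(1+|\zeta|^{p-1})w^2\gtrsim j(\zeta)^2$. As $\zeta$ is bounded in
$L^6$ and $\zeta_t$ in $L^2$, this yields
\[\tfrac12\int J(\zeta)-C\le\Psi\le C\|w\|_{H^1}^2+C.\]
The term with $f'$ is estimated as in \eqref{V}. The boundary term is at most
$\eps\|w\|_{H^1}^2+C_\eps$, because $|j(\zeta)|\le|w|^{2p/(p+1)}$. Hence
\[\Psi'+c\Psi\le C+C\int g'(\zeta)\zeta_t^2.\]
For fixed $n$, $\Psi$ is bounded on $\R$. Integrating from $-\infty$ and using
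\eqref{diss2}, we get $\Psi\le C$ independently of $n$. Letting $n\to\infty$ bounds
$\zeta$ in $L^{2p}$, and so $g(z_t)$ in $L^2$. Lemma~\ref{l:ell} with $q=2$
completes the proof of Theorem~\ref{t:main2}.\qed

\begin{proof}[Proof of Theorem~\ref{t:usc}]
Let $(\gamma_n,\kappa_n)\to(\gamma_0,\kappa_0)$, and let $y_n$ be full trajectories
in $\mfA^{\gamma_n,\kappa_n}$. They are uniformly bounded by Theorem~\ref{t:main}.
By Proposition~\ref{p:comp}, a subsequence of $y_n(0)$ converges in $Y_{\gamma_0}$
to a point of a bounded full trajectory of the limit system. Such a point belongs
to $\mfA^{\gamma_0,\kappa_0}$.
\end{proof}

\begin{remark}\label{r:bc}
The restriction $p<5$ in \cite[Theorem~3.7]{BC} can also be removed under the
original hypotheses there, where $f$ is cubic and $g$ need not have a matching
lower bound. Let $y_n$ be full trajectories in the attractors. By
\cite[Theorem~3.4]{BC}, their time derivatives are uniformly bounded in the energy
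norm, and a subsequence converges locally uniformly to a bounded strong solution
$y$ of the limit system. The convergence is in the energy norm, except that
$\bar z=z^n-z$ is known to tend to $0$ only in $H^{1-\eps}$.

Put $e_n=\frac12(\|\bar z\|_{H^1}^2+\|\bar z_t\|^2)$. Testing the difference of the
wave equations with $\bar z_t$ and with $\bar z$ gives, locally uniformly in time,
\[e_n'+(\bar g,\bar z_t)=o(1),\qquad\|\bar z\|_{H^1}^2\le|(\bar g,\bar z)|+o(1).\]
The velocities are bounded in $L^6$, so the quotient $G$ in \eqref{gz} is bounded in
$L^{3/2}$. Thus $e_n\le C(\bar g,\bar z_t)+o(1)$, and $e_n'+ce_n\le o(1)$.
Since the $e_n$ are uniformly bounded on $\R$, it follows that $e_n(0)\to0$.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{t:wp} (well-posedness)}
Continuity and \eqref{en} were proved in Section~\ref{ss:en}. Uniqueness follows
from \eqref{da} and Gronwall's lemma. The same argument gives \eqref{lip} for
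solutions that satisfy \eqref{bnd}. It remains to construct such solutions.

Consider first initial data with $z,z_t\in H^2(\Om)$, $\pa_\nu z=\kappa v_t$,
$v\in D(\cA^2)$ and $v_t,\theta\in D(\cA)$. These are dense in $Y_\gamma$. With $f_N$
in place of $f$, the system is a locally Lipschitz perturbation of an equation
governed by a maximal monotone operator, and such data lie in its domain. It has a
global strong solution $y^N$; see \cite[Theorem~2.3 and Appendix]{BC}. The right
derivative of $y^N$ at $t=0$ is given by the equations. It does not depend on $N$
once $N>\|z(0)\|_\infty$.

If $p\ge5/3$, put $T_N=\infty$. If $p<5/3$, then $z^N$ is continuous on
$[0,\infty)\times\overline\Om$, and we let $T_N$ be the first time at which
$\max|z^N|=N$. Fix $T>0$. Propositions~\ref{p:low} and~\ref{p:high}, applied on
successive unit intervals, give the bounds \eqref{bnd} up to time $T_N$, uniformly
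in $N$. Apply \eqref{da} to $y^N(\cdot+h)$ and $y^N$, divide by $h^2$, and let
$h\to0$. This gives
\[\|y^N_t\|_Y\le C(T,y_0)\qquad\text{on }[0,\min\{T,T_N\}].\]

Let $p<5/3$. Then $z^N_{tt}+g(z^N_t)$ is bounded in $L^2$ on this interval.
Lemma~\ref{l:ell} bounds $z^N$ in $H^2\subset L^\infty$, independently of $N$.
Hence $T_N>T$ for large $N$, and $y^N$ solves the original problem on $[0,T]$.

Let $p\ge5/3$. Along a subsequence $z^N$ and $z_t^N$ converge almost everywhere,
and $v^N$ converges in $C_tH^1_0$. We can therefore pass to the limit in all the
nonlinear terms. The limit is a strong solution satisfying \eqref{bnd}.

Finally, approximate an arbitrary $y_0\in Y_\gamma$ by data of the above type. By
\eqref{lip}, the solutions form a Cauchy sequence in $C([0,T];Y_\gamma)$. The
bounds \eqref{bnd} pass to the limit. Convergence almost everywhere, together with
these bounds, identifies the weak limits of the terms containing $g$ and $f$. The
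limit is the required solution.\qed

\begin{thebibliography}{99}\small
\bibitem{AL} G.~Avalos and I.~Lasiecka, Exponential stability of a thermoelastic
system without mechanical dissipation, \emph{Rend. Istit. Mat. Univ. Trieste} 28 (1997).
\bibitem{Ball} J.~M.~Ball, Global attractors for damped semilinear wave equations,
\emph{Discrete Contin. Dyn. Syst.} 10 (2004).
\bibitem{BSS} M.~Blair, H.~Smith and C.~Sogge, Strichartz estimates for the wave
equation on manifolds with boundary, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 26 (2009).
\bibitem{BL} L.~Bociu and I.~Lasiecka, Uniqueness of weak solutions for the
semilinear wave equations with supercritical boundary/interior sources and damping,
\emph{Discrete Contin. Dyn. Syst.} 22 (2008).
\bibitem{Bou} J.~Bourgain, Global wellposedness of defocusing critical nonlinear
Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999).
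\bibitem{BC} F.~Bucci and I.~Chueshov, Long-time dynamics of a coupled system of
nonlinear wave and thermoelastic plate equations, arXiv:0806.4550.
\bibitem{BCL} F.~Bucci, I.~Chueshov and I.~Lasiecka, Global attractor for a composite
system of nonlinear wave and plate equations, \emph{Commun. Pure Appl. Anal.} 6 (2007).
\bibitem{BLP} N.~Burq, G.~Lebeau and F.~Planchon, Global existence for energy
critical waves in 3-D domains, \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem{BP} N.~Burq and F.~Planchon, Global existence for energy critical waves in
3-D domains: Neumann boundary conditions, \emph{Amer. J. Math.} 131 (2009).
\bibitem{CL} I.~Chueshov and I.~Lasiecka, Long-time behavior of second order
evolution equations with nonlinear damping, \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem{CL2} I.~Chueshov and I.~Lasiecka, \emph{Von Karman Evolution Equations},
Springer, 2010.
\bibitem{CM} R.~Coifman and Y.~Meyer, Commutateurs d'int\'egrales singuli\`eres et
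op\'erateurs multilin\'eaires, \emph{Ann. Inst. Fourier} 28 (1978).
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Global
existence and scattering for rough solutions of a nonlinear Schr\"odinger equation
on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{IT} M.~Ifrim and D.~Tataru, The global well-posedness conjecture for 1D
cubic dispersive equations, arXiv:2311.15076.
\bibitem{KSZ} V.~Kalantarov, A.~Savostianov and S.~Zelik, Attractors for damped
quintic wave equations in bounded domains, \emph{Ann. Henri Poincar\'e} 17 (2016).
\bibitem{KST} H.~Koch, H.~Smith and D.~Tataru, Sharp $L^p$ bounds on spectral
clusters for Lipschitz metrics, \emph{Amer. J. Math.} 136 (2014).
\bibitem{Las} I.~Lasiecka, \emph{Mathematical Control Theory of Coupled PDEs}, SIAM, 2002.
\bibitem{LN} I.~Lasiecka and V.~Narciso, Stabilizing energy-critical wave equation
to a finite dimensional attractor via nonlinear damping, arXiv:2510.18042.
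\bibitem{LS} J.-L.~Lions and W.~Strauss, Some non-linear evolution equations,
\emph{Bull. Soc. Math. France} 93 (1965).
\bibitem{LMHZ} C.~Liu, F.~Meng, X.~Han and C.~Zhang, Well-posedness and global
attractor for wave equation with nonlinear damping and super-cubic nonlinearity,
arXiv:2308.06208.
\bibitem{LMZ} C.~Liu, F.~Meng and C.~Zhang, Long-term behavior for wave equation
with nonlinear damping and super-cubic nonlinearity, arXiv:2502.10774.
\bibitem{PV} F.~Planchon and L.~Vega, Bilinear virial identities and applications,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{SS} H.~Smith and C.~Sogge, On the $L^p$ norm of spectral clusters for
compact manifolds with boundary, \emph{Acta Math.} 198 (2007).
\bibitem{Tao} T.~Tao, Spacetime bounds for the energy-critical nonlinear wave
equation in three spatial dimensions, \emph{Dyn. Partial Differ. Equ.} 3 (2006).
\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, A bilinear approach to the restriction
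and Kakeya conjectures, \emph{J. Amer. Math. Soc.} 11 (1998).
\bibitem{TY} G.~Todorova and B.~Yordanov, On the regularizing effect of nonlinear
damping in some wave equations, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\end{thebibliography}
\end{document}
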